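\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Closure and smoothness of Jordan classes]{On the closure and smoothness
of Jordan classes for Vinberg's $\theta$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnovale, Esposito and Santi proved that the Jordan classes of a
$\theta$-group $(G_0,V)$ are smooth and that the closure of each of them is a
union of Jordan classes. We give a short proof of both facts. It rests on one
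observation: any two points of a Jordan class are linked by a pair of smooth
morphisms to $V$ under which every class has the same preimage. No slice
theorem, invariant theory or induction of orbits is needed, and the argument
works in every characteristic not dividing the order of $\theta$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $\ZZ_m$-grading of a reductive Lie algebra $\fg$ gives a representation of a
connected group $G_0$, associated with $\fg_0$, on the component $V=\fg_1$.
These representations are the $\theta$-groups of Vinberg \cite{Vin76}. They
include the adjoint representations ($m=1$) and the isotropy representations of
symmetric spaces ($m=2$). The orbits in $V$ are gathered into Jordan classes:
two elements are in the same class if, up to conjugation, they have the same
nilpotent part and their semisimple parts have the same centralizer.

For $m=1$ the classes go back to Borho and Kraft \cite{BK}. Their closures are
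unions of classes by Borho's description in terms of parabolic induction
\cite{Bo}, and a proof of their smoothness is in \cite{Br}. For $m=2$ the
statement on closures was obtained by Le Barbier Gr\"unewald from a rigidity
theorem \cite[Theorem B.1]{LB}, and by Bulois and Hivert by means of Slodowy
slices \cite[Theorem 3.5]{BH}. Popov \cite{Po} defined Jordan classes for all
$m$. In this generality Carnovale, Esposito and Santi showed that the closure of
a class is a union of classes and contains the Jordan components of its
elements, that regular closures and sheets are unions of classes, and that
classes are smooth \cite[Theorems 3.11, 3.12 and Proposition 3.13]{CES}. They
apply Luna's fundamental lemma to a bundle attached to the centralizer $\fm$ of
a semisimple element, and they describe the irreducible components of the trace
of a class on an open subset $U_\fm$ of $\fm_1$ in terms of Jordan classes of
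$\fm$. Related local methods have been used for reductive groups \cite{ACE,Am}
and for the exotic and enhanced modules \cite{ACEST}.

In this paper we derive these results of \cite{CES} from one elementary
proposition. Up to conjugation, two points $y,y'$ of a class differ by a central
element $z$ of $\fm=\fg^{y_s}$. We check that, for $u$ near $y$ in $\fm_1$, the
two maps
\[
(g,u)\mapsto g\cdot u\qquad\text{and}\qquad (g,u)\mapsto g\cdot(u+z)
\]
are smooth and that their values always lie in a common Jordan class. So the
whole partition of $V$ looks the same at $y$ and at $y'$, and the statements on
closures and smoothness follow formally. We never have to determine which
classes pass near $y$, or even to know that there are finitely many classes.

The ingredients have precedents. The submersivity of the action map along
$U_\fm$ is familiar from Harish-Chandra's method of descent, and the set $U_\fm$
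occurs in \cite[Lemma 2.1]{BH} and \cite[Lemma 3.6]{CES}. The closest argument
is that of Bulois and Hivert. They use the openness of a smooth action map to
move a degeneration into a Slodowy slice of $\fm$, and then translate by the
centre of $\fm$; central translations are used in \cite{CES} as well. Our point
is that the translation can be applied to an open subset of $\fm_1$ all at once.
This removes the slices, the contracting action and the dimension count of
\cite{BH}, and it yields smoothness at the same time. The resulting statement is
a smooth equivalence in the sense of Hesselink \cite[1.7]{He}. For reductive
groups, the smooth equivalence of the closure of a class at Jordan equivalent
points was deduced in \cite[Corollary 4.5]{ACE} from Luna's lemma and the known
description of closures. Here the equivalence comes first and is proved directly.

Notation and standard facts are collected in \S\ref{sec:prelim}. The proof
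occupies \S\ref{subsec:two}--\S\ref{subsec:main}: the key step is Proposition
\ref{prop:key}, and the main results are Theorem \ref{thm:closure}, Theorem
\ref{thm:sheets} and Proposition \ref{prop:smooth}. For completeness, in
\S\ref{sec:slice} we also recover the criterion for inclusion of closures
\cite[Theorem 4.3]{CES}. Nothing before that section depends on it.

An extension to suitable positive characteristics was anticipated in \cite{CES}.
We observe in \S\ref{subsec:char} that our proof of the closure property and of
smoothness applies whenever $m$ is invertible in the ground field. For $m=1$ and
arbitrary characteristic, Summerfield proved the closure property for classes of
Levi type and for $\mathfrak{sp}_4$ \cite[Proposition 7.5 and Appendix A]{Su}.
We do not know of an earlier proof for all classes in bad characteristic.

\section{Preliminaries on graded Lie algebras and Jordan classes}
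\label{sec:prelim}

We work with the Zariski topology over an algebraically closed field $k$, which
has characteristic zero except in \S\ref{subsec:char}.

\subsection{Gradings and the Jordan decomposition}
Let $\fg=\bigoplus_{l\in\ZZ_m}\fg_l$ be a graded reductive Lie algebra and
$V=\fg_1$. Fix a primitive $m$-th root of unity $\omega$ and let $\theta$ be the
automorphism acting on $\fg_l$ by $\omega^l$. Only the action on $\fg$ matters,
so we let $G$ be the adjoint group and $G_0$ the identity component of the
centralizer of $\theta$ in $G$. The group $G_0$ preserves $V$ and has Lie
algebra $\ad\fg_0$. We write $\fg^x$ for the centralizer of $x$, and
$A_l=A\cap\fg_l$ for a homogeneous subspace $A$.

An element $x$ is semisimple if $\ad x$ is semisimple. It is nilpotent if it
lies in $[\fg,\fg]$ and $\ad x$ is nilpotent. Every $x$ is uniquely a sum
$x_s+x_n$ of commuting semisimple and nilpotent elements, and this decomposition
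has the following properties.
\begin{itemize}
\item[(J1)] The Jordan decomposition of $\ad x$ is $\ad x_s+\ad x_n$. Thus
$\fg^{x_s}$ is the generalized kernel of $\ad x$, and
$\fg^x=\fg^{x_s}\cap\fg^{x_n}$.
\item[(J2)] Linear combinations of commuting semisimple elements are semisimple.
Thus, if $z$ is semisimple and $[z,x]=0$, then $(x+z)_s=x_s+z$ and
$(x+z)_n=x_n$.
\item[(J3)] The decomposition commutes with $G$, with $\theta$ and with scalars.
Thus, if $x\in V$, then $x_s,x_n\in V$ and $\fg^{x_s}$ is homogeneous.
\end{itemize}

The next lemma is well known, cf.\ \cite[Proposition 4]{Vin76}. In
\S\ref{sec:closure} it serves only to show that closures contain semisimple
parts.

\begin{lemma}\label{lem:scale}
If $x\in V$ and $t\in k^\times$, then $x_s+tx_n\in G_0\cdot x$.
\end{lemma}
\begin{proof}
Assume $x_n\neq0$. The Jacobson--Morozov theorem in the reductive Lie algebra
$\fg^{x_s}$ gives $h\in\fg^{x_s}$ with $[h,x_n]=2x_n$, and we may replace $h$ by
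its component of degree $0$. The subgroup of $G_0$ fixing $x_s$ and preserving
the line $kx_n$ then has $\ad h$ in its Lie algebra. So it acts on this line
through a character with non-zero differential, and such a character is onto.
\end{proof}

\subsection{Jordan classes and sheets}\label{subsec:classes}
For $x,y\in V$ we write $x\sim y$ if
\[
\fg^{y_s}=g\cdot\fg^{x_s}\quad\text{and}\quad y_n=g\cdot x_n
\qquad\text{for some }g\in G_0 .
\]
The equivalence class $J(x)$ is the \emph{Jordan class} of $x$. By (J2), the
semisimple elements of $V$ in the centre of $\fg^{x_s}$ form a vector space.
Those whose centralizer equals $\fg^{x_s}$ form a non-empty open subset $R$ of
it, and the definition says that $J(x)=G_0\cdot(R+x_n)$. Hence Jordan classes
are irreducible and constructible. By (J1), the functions $\dim\fg^x$ and
$\dim\fg^x_0$ are constant on each class.

For $A\subset V$, let $A^{reg}$ and $A^\bullet$ be the subsets of $A$ on which
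$\dim\fg^x$ and $\dim\fg_0^x$, respectively, are smallest. The \emph{sheets} are
the irreducible components of the sets
$V_{(d)}=\{x\in V\mid\dim G_0\cdot x=d\}$. Each $V_{(d)}$ is a union of Jordan
classes, because $\dim G_0\cdot x=\dim\fg_0-\dim\fg_0^x$.

\subsection{Smooth morphisms}
Let $f\colon P\to V$ be a morphism from a smooth variety whose differential is
surjective at every point. Then $f$ is smooth \cite[III.10.4]{Ha}, and in any
characteristic it has the following two properties.
\begin{itemize}
\item[(S1)] It is open \cite[2.4.6]{EGA}. Consequently
$f^{-1}(\overline X)=\overline{f^{-1}(X)}$ for every subset $X\subset V$.
\item[(S2)] Let $Y\subset V$ be closed, and give $Y$ and $f^{-1}(Y)$ their
reduced structures. Then $f^{-1}(Y)$ is smooth at a point $p$ if and only if $Y$
is smooth at $f(p)$.
\end{itemize}
Property (S2) holds because smooth morphisms are stable under base change, and
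preserve and reflect reducedness and regularity \cite[17.5.7, 17.5.8]{EGA}.

\section{Closure and smoothness of a Jordan class}\label{sec:closure}

\subsection{A local comparison of two points in a class}\label{subsec:two}

\begin{proposition}\label{prop:key}
Let $y,y'\in V$ with $y\sim y'$. There exist a smooth variety $P$, a point
$p\in P$ and smooth morphisms $\mu,\mu'\colon P\to V$ such that $\mu(p)=y$,
$\mu'(p)=y'$ and
\begin{equation}\label{eq:key}
\mu^{-1}(X)=(\mu')^{-1}(X)\qquad\text{for every union $X$ of Jordan classes.}
\end{equation}
\end{proposition}
\begin{proof}
We are free to compose $\mu'$ with an element of $G_0$, so we may assume that
$y_n=y'_n$ and that $y_s$ and $y'_s$ have the same centralizer $\fm$. Then
$z=y'-y=y'_s-y_s\in\fm_1$ is central in $\fm$, and it is semisimple by (J2).

Let $U_\fm$ be the open set of those $v\in\fm_1$ for which $\ad v$ is invertible
on $\fg/\fm$. Invertibility means that the generalized kernel of $\ad v$ lies in
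$\fm$, so (J1) gives
\begin{equation}\label{eq:U}
U_\fm=\{v\in\fm_1\mid\fg^{v_s}\subset\fm\}.
\end{equation}
In particular $y,y'\in U_\fm$. Invertibility also means that
$\fg=[\fg,v]+\fm$, which in degree $1$ gives
\begin{equation}\label{eq:onto}
V=[\fg_0,v]+\fm_1\qquad\text{for all }v\in U_\fm .
\end{equation}
Put $U=\{u\in U_\fm\mid u+z\in U_\fm\}$, an open neighbourhood of $y$ in
$\fm_1$, and
\[
P=G_0\times U,\qquad p=(1,y),\qquad \mu(g,u)=g\cdot u,\qquad
\mu'(g,u)=g\cdot(u+z).
\]
By \eqref{eq:onto} for $v=u$ and $v=u+z$, the differentials of $\mu$ and $\mu'$
are onto at each point $(1,u)$. By equivariance they are onto everywhere, so
both maps are smooth.

Let $u\in U$. By (J2), the Jordan components of $u+z$ are $u_s+z$ and $u_n$. By
\eqref{eq:U}, the centralizers of $u_s$ and of $u_s+z$ are both contained in
$\fm$. As $\ad z$ vanishes on $\fm$, they are equal. Hence $u\sim u+z$, so
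$\mu(g,u)\sim\mu'(g,u)$ for all $g\in G_0$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Closures, sheets and smoothness}\label{subsec:main}

\begin{theorem}\label{thm:closure}
Let $X\subset V$ be a Jordan class, or any union of Jordan classes. Then
$\overline X$ is a union of Jordan classes. Moreover, if $y\in\overline X$, then
$y_s,y_n\in\overline X$.
\end{theorem}
\begin{proof}
Let $y\in\overline X$ and $y'\sim y$, and take $P,p,\mu,\mu'$ as in Proposition
\ref{prop:key}. By (S1) and \eqref{eq:key},
\[
p\in\mu^{-1}(\overline X)=\overline{\mu^{-1}(X)}
=\overline{(\mu')^{-1}(X)}=(\mu')^{-1}(\overline X),
\]
so $y'=\mu'(p)\in\overline X$. This proves the first claim. For $t\in k^\times$
the class $J(y)\subset\overline X$ contains $ty_s+y_n$ by definition, and
$y_s+ty_n$ by Lemma \ref{lem:scale}. Since $\overline X$ is closed, it also
contains their values at $t=0$.
\end{proof}

\begin{theorem}\label{thm:sheets}
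For every Jordan class $J$, the sets $\overline J^{reg}$ and
$\overline J^\bullet$ are unions of Jordan classes. So is every sheet of $V$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:closure}, as $\dim\fg^x$ and
$\dim\fg_0^x$ are constant on classes. Let $S$ be an irreducible component of
$V_{(d)}$ and let $X$ be the union of the classes contained in $S$. Each class
in $V_{(d)}$ is irreducible, so it lies in some component. Hence $X$ contains
every point of $S$ that is on no other component, and $X$ is dense in $S$. Thus
$S=\overline X\cap V_{(d)}$, and Theorem \ref{thm:closure} applies.
\end{proof}

\begin{proposition}\label{prop:smooth}
Every Jordan class $J$ is locally closed and smooth.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:closure}, the set $B=\overline J\setminus J$ is a union of
classes, and then so is $\overline B$. Being constructible, $J$ contains a
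non-empty open subset of $\overline J$, and this subset misses $\overline B$.
Hence all of $J$ misses $\overline B$, and $J=\overline J\setminus\overline B$
is open in $\overline J$.

The variety $J$ has a smooth point $y$. Given $y'\in J$, take $P,p,\mu,\mu'$ as
in Proposition \ref{prop:key}. By \eqref{eq:key}, the two maps pull
$\overline J$ back to the same closed set $Q\subset P$. By (S2) for $\mu$, the
variety $Q$ is smooth at $p$. By (S2) for $\mu'$, the variety $\overline J$, and
hence $J$, is smooth at $y'$.
\end{proof}

\subsection{Positive characteristic}\label{subsec:char}
In this subsection only, $k$ has any characteristic not dividing $m$. Let $G$ be
a connected linear algebraic group over $k$ with Lie algebra $\fg$, and let
$\theta$ be an automorphism of $G$ with $\theta^m=1$. Let $\fg_l$ be the
$\omega^l$-eigenspace of $d\theta$, let $V=\fg_1$, and let $G_0$ be the identity
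component of $G^\theta$. We define Jordan classes as in \S\ref{subsec:classes},
using the Jordan decomposition in the Lie algebra of a linear algebraic group.

\begin{theorem}
In this setting, Jordan classes are locally closed and smooth, and the closure
of any union of Jordan classes is a union of Jordan classes.
\end{theorem}
\begin{proof}
The Jordan decomposition in $\fg$ agrees with that of matrices under a closed
embedding $G\subset\mathrm{GL}_n$, and it is preserved by differentials of
homomorphisms \cite[4.4]{Bor}. So (J1)--(J3) hold, and the classes are
irreducible and constructible as in \S\ref{subsec:classes}. Next, $\theta$ is a
semisimple element of $G\rtimes\langle\theta\rangle$, so the Lie algebra of its
centralizer in $G$ is its fixed space $\fg_0$ \cite[9.1]{Bor}. Thus the orbit
map $G_0\to V$, $g\mapsto g\cdot v$, has differential at $1$ with image
$[\fg_0,v]$. No other property of $G$ or $\fg$ was used in the proofs of
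Proposition \ref{prop:key}, of the first claim of Theorem \ref{thm:closure}, and
of Proposition \ref{prop:smooth}.
\end{proof}

\section{The closure relation and slice-induction}\label{sec:slice}

We return to the setting of \S\ref{sec:prelim} and recover
\cite[Theorem 4.3]{CES}. Slodowy slices now enter because they occur in the
statement, and we handle them as Bulois and Hivert do in \cite[\S\S2--3]{BH}.

Fix $y\in V$ and put $\fm=\fg^{y_s}$. This is a graded reductive Lie algebra,
and its Jordan decomposition is induced by that of $\fg$. Let $M_0^\circ$ be the
identity component of the stabilizer of $y_s$ in $G_0$, and let $J_\fm(x)$ be
the Jordan class of $x\in\fm_1$ relative to $\fm$ and $M_0^\circ$. By the graded
Jacobson--Morozov theorem \cite{Vin79}, the element $e=y_n$ belongs to an
$\fsl(2)$-triple $\{e,h,f\}$ with $h\in\fm_0$ and $f\in\fm_{-1}$; we take
$h=f=0$ if $e=0$. The Slodowy slice $S_e=e+\fm_1^f$ contains $y$.

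\begin{theorem}
Let $J$ be a Jordan class in $V$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $J(y)\subset\overline J$;
\item[$(ii)$] $J(y)\cap\overline J\neq\emptyset$;
\item[$(iii)$] some $x\in J$ satisfies $\fg^{x_s}\subset\fm$ and
$J_\fm(x)\cap S_e\neq\emptyset$;
\item[$(iv)$] some $x\in J$ satisfies $\fg^{x_s}\subset\fm$ and
$y\in\overline{J_\fm(x)}$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:U}, the condition $\fg^{x_s}\subset\fm$ says that $x\in U_\fm$.
Theorem \ref{thm:closure} gives $(ii)\Rightarrow(i)$.

$(i)\Rightarrow(iii)$. The degree $1$ part of $\fm=[\fm,e]\oplus\fm^f$ is
$\fm_1=[\fm_0,y]\oplus\fm_1^f$. Together with \eqref{eq:onto}, this shows that
$y$ belongs to the open subset
\[
W=\{v\in S_e\cap U_\fm\mid V=[\fg_0,v]+\fm_1^f\}
\]
of $S_e$. The action map $G_0\times W\to V$ is smooth, so $G_0\cdot W$ is an
open neighbourhood of $y$ and meets $J$. Hence $W$ meets $J$, and any
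$x\in W\cap J$ will do.

$(iii)\Rightarrow(iv)$. The class $J_\fm(x)$ is stable under $M_0^\circ$, and
under non-zero scalars by Lemma \ref{lem:scale} for $\fm$. Let
$\lambda\colon k^\times\to M_0^\circ$ be the cocharacter acting by $t^j$ on the
$j$-eigenspace of $\ad h$. The eigenvalues of $\ad h$ on $\fm^f$ are
non-positive, so $t^2\lambda(t^{-1})\cdot v$ tends to $e$ as $t\to0$, for every
$v\in S_e$. Thus $e\in\overline{J_\fm(x)}$. Since $y\in J_\fm(e)$, Theorem
\ref{thm:closure} for $\fm$ gives $y\in\overline{J_\fm(x)}$.

$(iv)\Rightarrow(ii)$. We have $\fg^{v_s}=\fm^{v_s}$ for all $v\in U_\fm$, so
$J_\fm(x)\cap U_\fm\subset J$. The left-hand side contains $x$ and is open in
the irreducible set $J_\fm(x)$, hence dense in it. Therefore
$y\in\overline{J_\fm(x)}\subset\overline J$.
\end{proof}

\end{document}
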